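\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\F}{\mathcal{F}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\Sing}{\mathrm{Sing}(\mathcal{F})}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{defi}[thm]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[The index theorem for foliated projective structures]{A direct proof of the index theorem for foliated projective structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32S65, 37F75, 53C12}

\keywords{Holomorphic foliation, projective structure, index theorem, Schwarzian derivative}

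\begin{abstract}
We give a short proof of the index theorem of Deroin and Guillot for projective structures along the leaves of a holomorphic foliation by curves. It consists in applying Stokes's theorem to an explicit form on the ambient manifold, and uses neither an auxiliary foliated space nor another index theorem. It shows moreover that their formula holds term by term, with no hypothesis on the Christoffel symbols.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{foliated projective structure} on a holomorphic foliation by curves~$\F$ endows each leaf with an atlas with values in~$\mathbf{P}^1$ and M\"obius changes of charts, holomorphically with respect to the leaf. If the ambient manifold~$M$ has dimension~$n$, such a structure attaches to a generic singular point of~$\F$ its \emph{ramification indices} $\nu_1,\ldots,\nu_n$, the eigenvalues of a suitably normalized vector field defining~$\F$. Deroin and Guillot discovered that, for~$M$ compact, these numbers are tied to the Chern classes of~$M$ and of the tangent bundle~$T_\F$ of the foliation~\cite[Thm.~5.1]{DG}. The simplest of their relations, for~$n$ even, is
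\begin{equation}\label{eq:simplest}
\sum_{p\in\Sing}\frac{1}{\nu_1\cdots\nu_n}=c_1^n(T_\F),
\end{equation}
and it lies behind their classification of the regular foliations on compact surfaces that carry such structures. The purpose of this note is to give a direct proof of all of these relations.

The original proof constructs a geodesic vector field on the bundle of one-jets of~$T_\F$, and from it a foliation on a $\mathbf{P}^1$-bundle over~$M$. It applies the theorem of Baum and Bott~\cite{BB} in dimension~$n+1$, and returns to~$M$ by computing in the cohomology ring of the bundle and integrating along its fibers. The same authors later treated the case where all the singularities are parabolic~\cite[Thm.~4]{DG2}, again through the Baum--Bott theorem on a $\mathbf{P}^1$-bundle, now given by explicit formulae. We know of no other approach.

The proof below takes place on~$M$, and its only global tools are Stokes's theorem and the representation of Chern classes by curvature forms. Let~$Z$ be a local vector field defining~$\F$, $\rho$ the Schwarzian derivative of the projective charts with respect to the time of~$Z$, and $D=\db+\iota_Z$. For a Hermitian metric on~$T_\F$, let $\theta=\partial\log\|Z\|^2$ and $a=\theta(Z)$. The projective structure enters only through the expression
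\[
\Theta=D\big(\theta\wedge(\db\theta-a)+2\,\partial a\big)-2\rho .
\]
It is annihilated by~$D$, because $D^2=0$ and~$\rho$ is holomorphic. A calculation of a few lines shows that it is globally defined, once its components are regarded as forms with values in powers of~$T_\F^*$ (Proposition~\ref{prop:theta}). Its component of top degree is the square of the curvature of~$T_\F$, and its value at a singular point is~$-2\rho$. Integrals of $D$-closed forms localize at the singular points, and the index theorem follows.

What comes out is a little more precise than the original statement. In Theorem~\ref{thm:main} we show that, for every symmetric homogeneous polynomial~$\psi$ of degree~$n-2j$, with~$\lambda_1,\ldots,\lambda_n$ denoting the eigenvalues of~$Z$ at~$p$,
\[
\sum_{p\in\Sing}\frac{(-2\rho(p))^j\,\psi(\lambda_1,\ldots,\lambda_n)}{\lambda_1\cdots\lambda_n}=c_1^{2j}(T_\F)\,\psi(c(TM-T_\F)).
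\]
The projective index theorems of~\cite{DG} and~\cite{DG2} are both sums of instances of this identity (Corollary~\ref{cor:DG} and Example~\ref{ex:parabolic}). The affine index theorem of~\cite{DG}, deduced there from a theorem of Lehmann, is obtained along the way (Theorem~\ref{thm:affine}).

The localization method is classical. It is due to Bott~\cite{bott} for vector fields, and was developed for foliations by Baum and Bott~\cite{BB}, Chern~\cite{chern}, Carrell and Lieberman~\cite{CL}, and Carrell~\cite{carrell}. Lemma~\ref{lem:loc} is known (see~\cite{carrell}, \cite[Section~6]{liu} and~\cite[Section~4]{BR}), and Proposition~\ref{prop:chern} is a version of the construction by which the Baum--Bott theorem is proved in this setting (compare~\cite{chern, carrell, BR}). We prove both in full. The observation that, on a curve, $u_{zz}-\frac12u_z^2$ transforms like a Schwarzian derivative when~$e^u|dz|^2$ is a metric is classical as well. Our contribution is the form~$\Theta$ and the proof that it allows.

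No knowledge of~\cite{DG} is needed. Its results are quoted with the numbering of the arXiv version.

\section{Definitions and localization}

Throughout, $M$ is a compact complex manifold of dimension~$n$, and~$\F$ is a holomorphic foliation by curves on it. Locally, $\F$ is given by a \emph{generator}, a holomorphic vector field~$Z$ whose zero set has codimension at least two. The other generators are the~$fZ$, where~$f$, here and below, is a nowhere-vanishing holomorphic function. The generators are the local frames of the line bundle~$T_\F$, and their zeros as vector fields form the set~$\Sing$. In local coordinates, we write
\[
Z=\sum_i w_i\frac{\partial}{\partial z_i},\qquad A=\left(\frac{\partial w_i}{\partial z_j}\right)_{ij}.
\]
Except in Remark~\ref{rmk:degenerate}, we suppose that every singular point~$p$ is \emph{non-degenerate}: none of the eigenvalues $\lambda_1,\ldots,\lambda_n$ of~$A(p)$ vanishes. In particular, $\Sing$ is finite. We set $\kappa=\sqrt{-1}/(2\pi)$, and identify a cohomology class of degree~$2n$ with its integral.

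\subsection{Foliated affine and projective structures}

A \emph{foliated affine} (resp.\ \emph{projective}) \emph{structure} is given by local holomorphic functions~$\phi$, its charts, whose domains cover~$M\setminus\Sing$, which are local coordinates on the leaves, and any two of which locally differ on each leaf by an affine (resp.\ M\"obius) transformation. For a chart~$\phi$ and a generator~$Z$, let
\[
\gamma_Z=\frac{Z^2\phi}{Z\phi},\qquad \rho_Z=Z\gamma_Z-\frac12\gamma_Z^2 .
\]
In the affine case, $\gamma_Z$ is independent of the chart. In the projective one, $\rho_Z$ is, since it is the Schwarzian derivative of~$\phi$ with respect to the time of~$Z$. In each case, the resulting function extends holomorphically to the singular points by Hartogs's theorem. It is the \emph{Christoffel symbol} of~$Z$, written~$\nabla(Z)$ or~$\Xi(Z)$ in~\cite{DG}.

For every smooth function~$b$, expanding the left-hand side gives
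\begin{equation}\label{eq:schwarz}
fZ(fb+Zf)-\frac12(fb+Zf)^2=f^2\Big(Zb-\frac12b^2\Big)+fZ^2f-\frac12(Zf)^2 .
\end{equation}
From the definition of~$\gamma_Z$, and then from~\eqref{eq:schwarz} with~$b=\gamma_Z$,
\begin{equation}\label{eq:leibniz}
\gamma_{fZ}=f\gamma_Z+Zf,\qquad \rho_{fZ}=f^2\rho_Z+fZ^2f-\frac12(Zf)^2 .
\end{equation}

At a singular point~$p$ where the Christoffel symbol does not vanish, the \emph{principal ramification indices} are $\nu_i=\lambda_i/\gamma_Z(p)$ in the affine case, and
\begin{equation}\label{eq:nu}
\nu_i=\frac{\lambda_i}{\sqrt{-2\rho_Z(p)}}
\end{equation}
in the projective one, where they are defined up to a common sign. By~\eqref{eq:leibniz}, they do not depend on~$Z$.

\subsection{Twisted forms}

For a generator~$Z$, consider the operator $D=\db+\iota_Z$ on smooth complex forms, where~$\iota_Z$ is the contraction with~$Z$. It is an antiderivation that kills holomorphic functions, and $D^2=0$ because~$Z$ is holomorphic. We denote by~$\eta^{r,s}$ the component of type~$(r,s)$ of a form~$\eta$.

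\begin{defi}
A \emph{twisted form of weight~$m$} assigns to each generator~$Z$ a smooth form~$\eta_Z$ on its domain, compatibly with restrictions, in such a way that
\[
\eta_{fZ}^{r,s}=f^{m-r}\eta_Z^{r,s}\quad\text{for all } r,s.
\]
It is \emph{closed} if $D\eta_Z=0$ for every~$Z$. Its \emph{value} at~$p$, relative to~$Z$, is~$\eta^{0,0}_Z(p)$.
\end{defi}

Weights add under exterior products. Since $\db f=0$ and $\iota_{fZ}=f\iota_Z$, the operator~$D$ acts on the twisted forms of each weight. The components with~$r=m$ do not depend on~$Z$, and are ordinary forms. We will often omit the subscript~$Z$.

\begin{lemma}\label{lem:loc}
If~$\eta$ is a closed twisted form of weight~$n$ on~$M$, then
\[
\kappa^n\int_M\eta^{n,n}=\sum_{p\in\Sing}\frac{\eta^{0,0}(p)}{\lambda_1\cdots\lambda_n}.
\]
\end{lemma}

\begin{proof}
Take a Hermitian metric~$h$ on~$M$ that is Euclidean in some coordinates around each singular point. On~$M\setminus\Sing$, the $(1,0)$-forms $\xi=h(\,\cdot\,,Z)/h(Z,Z)$ define a twisted form of weight zero. The form $D\xi=1+\db\xi$ is closed, and hence so is its inverse $\sum_k(-\db\xi)^k$. Thus $\eta=D(\xi\wedge(D\xi)^{-1}\wedge\eta)$. In type~$(n,n)$, this reads
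\begin{equation}\label{eq:tau}
\eta^{n,n}=\db\tau=d\tau,\qquad \tau=\sum_{k=0}^{n-1}(-1)^k\,\xi\wedge(\db\xi)^k\wedge\eta^{n-1-k,\,n-1-k},
\end{equation}
where~$\tau$, having weight~$n$ and type~$(n,n-1)$, is an ordinary form.

Near a singular point~$p$, the components $w_1,\ldots,w_n$ of~$Z$ in the chosen coordinates are themselves coordinates. Let~$S_\epsilon$ be the sphere~$|w|=\epsilon$. For $\beta=\sum\overline{w}_i\,dz_i$ we have $\xi=|w|^{-2}\beta$ and, since $\beta\wedge\beta=0$,
\[
\xi\wedge(\db\xi)^k=|w|^{-2k-2}\,\beta\wedge(\db\beta)^k=O(|w|^{-2k-1}).
\]
The volume of~$S_\epsilon$ is~$O(\epsilon^{2n-1})$, so only the term $k=n-1$ of~$\tau$ contributes to the limit of~$\int_{S_\epsilon}\tau$. Let $\alpha=\sum\overline{w}_i\,dw_i$. From $dw_1\wedge\cdots\wedge dw_n=\det A\;dz_1\wedge\cdots\wedge dz_n$ we get $\beta\wedge(\db\beta)^{n-1}=(\det A)^{-1}\alpha\wedge(d\alpha)^{n-1}$, and
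\[
\int_{S_\epsilon}\alpha\wedge(d\alpha)^{n-1}=\int_{|w|\leq\epsilon}\Big(\sum d\overline{w}_i\wedge dw_i\Big)^n=(2\pi\sqrt{-1})^n\epsilon^{2n}=(-\kappa)^{-n}\epsilon^{2n}.
\]
Hence $\int_{S_\epsilon}\tau$ tends to $-\kappa^{-n}\eta^{0,0}(p)/\det A(p)$ as~$\epsilon\to0$. By Stokes's theorem on the complement of the balls, $\int_M\eta^{n,n}$ is the opposite of the sum of these limits.
\end{proof}

\subsection{The curvature of the tangent bundle of the foliation}

Fix a Hermitian metric on~$T_\F$. A generator~$Z$ is a frame of this bundle, so its norm is positive even at the singular points. Let
\[
\theta_Z=\partial\log\|Z\|^2,\qquad a_Z=\theta_Z(Z),\qquad \omega=\db\theta_Z .
\]
The form~$\omega$ is the curvature of the metric. It does not depend on~$Z$, and~$\kappa\omega$ represents~$c_1(T_\F)$. The function~$a_Z$ vanishes at the singular points, and
\begin{equation}\label{eq:theta}
\theta_{fZ}=\theta_Z+\frac{df}{f},\qquad a_{fZ}=fa_Z+Zf,\qquad D\theta_Z=\omega+a_Z .
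\end{equation}

\section{The index theorem for foliated affine structures}

The affine case~\cite[Thm.~4.1]{DG} will not be used later, but it shows the method in its simplest form.

\begin{thm}\label{thm:affine}
For a foliated affine structure on~$\F$ with Christoffel symbol~$\gamma$,
\[
\sum_{p\in\Sing}\frac{(-\gamma(p))^n}{\lambda_1\cdots\lambda_n}=c_1^n(T_\F).
\]
\end{thm}

When~$\gamma(p)\neq0$, the corresponding summand is $(-1)^n/(\nu_1\cdots\nu_n)$.

\begin{proof}
By~\eqref{eq:leibniz} and~\eqref{eq:theta}, $D\theta-\gamma=\omega+(a-\gamma)$ is a twisted form of weight one. It is closed, and its value at a singular point~$p$ is~$-\gamma(p)$. Apply Lemma~\ref{lem:loc} to its $n$-th power.
\end{proof}

\section{The index theorem for foliated projective structures}

For a symmetric polynomial~$\psi(x_1,\ldots,x_n)$, the class $\psi(c(TM-T_\F))$ is obtained by writing~$\psi$ in terms of the elementary symmetric polynomials, and replacing the $k$-th of these by the part of degree~$2k$ of~$c(TM)/c(T_\F)$.

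\begin{thm}\label{thm:main}
Let~$\F$ be a holomorphic foliation by curves with non-degenerate singularities on a compact complex manifold~$M$ of dimension~$n$, endowed with a foliated projective structure with Christoffel symbol~$\rho$. For every integer~$j$ with $0\leq 2j\leq n$ and every symmetric homogeneous polynomial $\psi(x_1,\ldots,x_n)$ of degree~$n-2j$,
\begin{equation}\label{eq:main}
\sum_{p\in\Sing}\frac{(-2\rho(p))^j\,\psi(\lambda_1,\ldots,\lambda_n)}{\lambda_1\cdots\lambda_n}=c_1^{2j}(T_\F)\,\psi(c(TM-T_\F)).
\end{equation}
\end{thm}

In each summand, $\rho$ and the~$\lambda_i$ refer to the same generator, and the result does not depend on which one is chosen.

\begin{corollary}[Deroin--Guillot {\cite[Thm.~5.1]{DG}}]\label{cor:DG}
Suppose moreover that~$\rho$ vanishes at no singular point. Let $\varphi=\sum_{i=0}^{n+1}x_{n+1}^{n+1-i}\,\widehat{\varphi}_i(x_1,\ldots,x_n)$ be a symmetric homogeneous polynomial of degree~$n+1$ in $x_1,\ldots,x_{n+1}$, and let~$\varphi_{\mathrm{odd}}$ be the sum of its terms of odd degree in~$x_{n+1}$. Then
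\[
\sum_{p\in\Sing}\frac{\varphi_{\mathrm{odd}}(\nu_1,\ldots,\nu_n,1)}{\nu_1\cdots\nu_n}=\sum_{j=0}^{\lfloor n/2\rfloor}c_1^{2j}(T_\F)\,\widehat{\varphi}_{n-2j}(c(TM-T_\F)).
\]
\end{corollary}

\begin{proof}
By~\eqref{eq:nu} and homogeneity, the summand in~\eqref{eq:main} is $\psi(\nu_1,\ldots,\nu_n)/(\nu_1\cdots\nu_n)$. Since $\varphi_{\mathrm{odd}}(x_1,\ldots,x_n,1)=\sum_j\widehat{\varphi}_{n-2j}$, it suffices to add up the identities~\eqref{eq:main} for the polynomials $\psi=\widehat{\varphi}_{n-2j}$.
\end{proof}

\begin{exam}\label{ex:parabolic}
For $n=2j$ and $\psi=1$, the theorem gives~\eqref{eq:simplest}. For $j=0$ it is the Baum--Bott formula, and in this case the proof makes no use of the projective structure. If all the singularities are \emph{parabolic}, meaning that $\rho(p)=0$, the right-hand side of~\eqref{eq:main} vanishes for each $j>0$. Taking $\psi=\widehat{\varphi}_{n-2j}$ and summing over~$j>0$ gives~\cite[Thm.~4]{DG2}.
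\end{exam}

To prove Theorem~\ref{thm:main}, we will exhibit closed twisted forms accounting for each of the two factors on the right of~\eqref{eq:main}, and apply Lemma~\ref{lem:loc} to their product.

\subsection{The form associated to the projective structure}

An affine structure allowed us to complete~$\omega$ to a closed twisted form. A projective one does the same for~$\omega^2$.

\begin{prop}\label{prop:theta}
The expression
\[
\Theta=D\big(\theta\wedge(\omega-a)+2\,\partial a\big)-2\rho
\]
defines a closed twisted form of weight two on~$M$, with components of types $(0,0)$, $(1,1)$ and~$(2,2)$. It satisfies $\Theta^{2,2}=\omega^2$, and its value at a singular point~$p$ is~$-2\rho(p)$.
\end{prop}

\begin{proof}
We have $D\Theta=0$ because $D^2=0$ and~$\rho$ is holomorphic. Applying~$D$ to $D\theta=\omega+a$ gives $D\omega=-Da=-\db a$, so that
\[
D\big(\theta\wedge(\omega-a)\big)=\omega^2-a^2+2\,\theta\wedge\db a,\qquad D(\partial a)=Za-\partial\db a .
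\]
Therefore,
\begin{equation}\label{eq:expanded}
\Theta=\omega^2-2\big(\partial\db a-\theta\wedge\db a\big)+2\Big(Za-\frac12a^2-\rho\Big).
\end{equation}
Replace~$Z$ by~$fZ$. The first of the three terms does not change. By~\eqref{eq:theta}, $\db a$ becomes~$f\,\db a$, and the second term is multiplied by~$f$, since
\[
\partial(f\,\db a)-\Big(\theta+\frac{df}{f}\Big)\wedge f\,\db a=f\big(\partial\db a-\theta\wedge\db a\big).
\]
By~\eqref{eq:theta} and by~\eqref{eq:schwarz} with $b=a$, the function $Za-\frac12a^2$ obeys the same rule~\eqref{eq:leibniz} as~$\rho$, so the third term is multiplied by~$f^2$. Thus~$\Theta$ is a twisted form of weight two. Finally, both~$a$ and~$Za$ vanish wherever the vector field~$Z$ does.
\end{proof}

\begin{rmk}
If~$\F$ is regular and~$n$ is even, this proposition and~\eqref{eq:tau}, with $\eta=\Theta^{n/2}$, already show that~$\omega^n$ is exact. On a surface, for instance,
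\[
\omega^2=d\big(\xi\wedge\Theta^{1,1}-\Theta^{0,0}\,\xi\wedge\db\xi\big).
\]
The resulting equality $c_1^n(T_\F)=0$ is the case of the index theorem on which the obstructions of~\cite[Cor.~6.1 and Prop.~6.3]{DG} rest.
\end{rmk}

\subsection{The forms associated to the foliation}

Glue the trivial connections of some holomorphic coordinate charts of~$M$ by a partition of unity. This gives a torsion-free connection~$\nabla$ of type~$(1,0)$ on~$TM$: in any holomorphic coordinates, $\nabla(\partial/\partial z_j)=\sum_i\Gamma_{ij}\,\partial/\partial z_i$, for smooth $(1,0)$-forms~$\Gamma_{ij}$ such that
\begin{equation}\label{eq:torsion}
\sum_j\Gamma_{ij}\wedge dz_j=0 .
\end{equation}
Its curvature $F=d\Gamma+\Gamma\wedge\Gamma$ is the sum of $R=\db\Gamma$ and of a form of type~$(2,0)$.

\begin{prop}\label{prop:chern}
For each $k\geq1$ there is a closed twisted form~$P_k$ of weight~$k$ on~$M$, with components of types~$(r,r)$, $r\leq k$, such that $P_k^{k,k}=\tr(R^k)-\omega^k$, and whose value at a singular point is $\lambda_1^k+\cdots+\lambda_n^k$.
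\end{prop}

\begin{proof}
Write $\theta=\sum\theta_j\,dz_j$, and let $\Lambda_{ij}=\theta_j\,dz_i$. This is the matrix of the one-form with values in~$\mathrm{End}(TM)$ given by $\Lambda(X)V=\theta(V)X$. Let $B=\db\Lambda$, and consider
\[
\Omega=D(\Gamma-\Lambda)+A=(R-B)+(A+\iota_Z\Gamma-\iota_Z\Lambda).
\]
By the first expression, the entries of~$\Omega$ are killed by~$D$. In the second one, $R-B$ is the matrix of a $(1,1)$-form with values in~$\mathrm{End}(TM)$. It does not depend on~$Z$, since a change of generator alters~$\Lambda$ by a holomorphic term. As~$\nabla$ is torsion-free, $A+\iota_Z\Gamma-\iota_Z\Lambda$ is the matrix of the endomorphism $V\mapsto\nabla_VZ-\theta(V)Z$. By~\eqref{eq:theta}, it is multiplied by~$f$ when~$Z$ is, and at a singular point~$p$ it equals~$A(p)$. Hence $P_k=\tr(\Omega^k)$ is a closed twisted form of weight~$k$, with the stated types and values.

It remains to calculate $P_k^{k,k}=\tr((R-B)^k)$. We have $B_{ij}=\db\theta_j\wedge dz_i$ and, applying~$\db$ to~\eqref{eq:torsion}, $\sum_lR_{il}\wedge dz_l=0$. Thus $RB=0$. By the cyclic invariance of the trace, the words involving both~$R$ and~$B$ contribute nothing, and $P_k^{k,k}=\tr(R^k)+\tr((-B)^k)$. Furthermore, $\tr B=\omega$ and, exchanging~$dz_i$ and~$dz_l$,
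\[
(B^2)_{ij}=\sum_l\db\theta_l\wedge dz_i\wedge\db\theta_j\wedge dz_l=-\omega\wedge B_{ij}.
\]
It follows that $\tr((-B)^k)=-\omega^k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $s_k=x_1^k+\cdots+x_n^k$. Write $\psi=Q(s_1,\ldots,s_n)$, where the polynomial~$Q$ is homogeneous of degree~$n-2j$ when its $k$-th variable is given degree~$k$. By Propositions~\ref{prop:theta} and~\ref{prop:chern},
\[
\eta=\Theta^j\wedge Q(P_1,\ldots,P_n)
\]
is a closed twisted form of weight~$n$, its value at a singular point~$p$ is $(-2\rho(p))^j\,\psi(\lambda_1,\ldots,\lambda_n)$, and
\[
\eta^{n,n}=\omega^{2j}\wedge Q\big(\tr R-\omega,\ldots,\tr(R^n)-\omega^n\big).
\]
Here we may replace~$R$ by the full curvature~$F$, for this only adds terms of types~$(r,s)$ with $r>n$, which vanish. For $k\leq n$, the class $s_k(c(TM-T_\F))$ is $k!\,(\mathrm{ch}_k(TM)-\mathrm{ch}_k(T_\F))$, and is represented by $\kappa^k(\tr(F^k)-\omega^k)$. Consequently, $\kappa^n\eta^{n,n}$ represents $c_1^{2j}(T_\F)\,\psi(c(TM-T_\F))$, and Lemma~\ref{lem:loc} gives~\eqref{eq:main}. \qed

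\begin{rmk}\label{rmk:degenerate}
The argument extends to isolated singularities that are degenerate. Neither the two propositions nor~\eqref{eq:tau} use non-degeneracy. Choose the metric on~$T_\F$ and the partition of unity so that, near each singular point~$p$, $\theta=0$ for some generator and $\Gamma=0$ in the coordinates where~$h$ is Euclidean. There, $\eta$ reduces to the holomorphic function $g=(-2\rho)^j\psi(A)$, where~$\psi(A)$ is the value of~$\psi$ on the eigenvalues of~$A$, and $\tau=(-1)^{n-1}g\,\xi\wedge(\db\xi)^{n-1}$. For a small sphere~$S$ around~$p$, the Bochner--Martinelli representation of the Grothendieck residue~\cite[Ch.~5, \S1]{GH} states that
\[
\frac{1}{(2\pi\sqrt{-1})^n}\int_S g\,\xi\wedge(\db\xi)^{n-1}=\Res_p\frac{g\,dz_1\wedge\cdots\wedge dz_n}{w_1\cdots w_n}.
\]
Hence~\eqref{eq:main} holds for arbitrary isolated singularities, with this residue as the contribution of~$p$.
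\end{rmk}

\end{document}
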